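# Branched covers at finite distance: Mumford's completeness conjecture fails for Laplacian Sobolev metrics of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the standard reparametrization-invariant Sobolev metrics on immersions of a closed manifold of dimension at least two are incomplete, however high their order. When the metric is strong, every point of the Hilbert manifold of Sobolev immersions is the start of a geodesic that ends in finite time. For spheres in $\mathbb R^4$ we construct such geodesics with $C^\infty$ data, and they descend to shape space. In both cases the cause is that the sheets of a branched cover can be separated by a harmonic velocity field.

## 1. Introduction

Let $M$ be a closed connected $m$-manifold and let $d>m$. An immersion $f:M\to\mathbb R^d$ induces a Laplacian $\Delta_f\ge0$ and a volume density $\mathrm{vol}_f$. Fix a polynomial
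$$P(x)=\sum_{j=0}^k a_jx^j,\qquad a_j\ge0,\quad a_0,a_k>0,\quad k\ge1 .$$
The associated Sobolev metric of order $k$ is
$$G_f(h,h)=\|h\|_f^2=\int_M\langle P(\Delta_f)h,h\rangle\,\mathrm{vol}_f. \tag{1}$$
The usual choices are $1+A\Delta^k$ [2] and $(1+\Delta)^k$ [3]. We write $\mathrm{Imm}$ for the smooth immersions and, for $l>m/2+1$, $\mathrm{Imm}^l$ for those of class $H^l$.

### The problem and previous results

Around 2013 Mumford conjectured that Sobolev metrics of sufficiently high order on spaces of immersions are geodesically complete; see [5, §1]. Bauer, Bruveris and Michor pose the question for $1+\Delta^k$ and expect a positive answer [1, §6.6]. The best previous results are these.

- For curves, (1) is geodesically complete if $k\ge2$ (Bruveris–Michor–Mumford [7]), and $\mathrm{Imm}^k$ is metrically complete (Bruveris [6]). Bauer, Heslin and Maor extended this to real orders above $3/2$ [4].
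- For $k<m/2+1$, round spheres shrink to a point in finite time (Bauer–Harms–Michor [2]; see [1, Theorem 6.11]).
- For surfaces, Bauer, Maor and Wirth [5] constructed complete metrics using mean-curvature weights and full covariant derivatives. They leave open whether unweighted Sobolev metrics are complete.

To my knowledge, for $m\ge2$ and $k>m/2+1$ no metric (1) was known to be complete or incomplete.

### New results

**Theorem 1.** *Let $m\ge2$, $d>m$ and $k\ge1$. Every smooth immersion is the start of a piecewise smooth path $(f_t)_{t\ge0}$ in $\mathrm{Imm}(M,\mathbb R^d)$ of finite length such that, for a fixed nonzero $v\in TM$, we have $df_i(v)\to0$ as $i\to\infty$ through the integers.*

**Theorem 2.** *Let $m\ge2$, $d>m$ and $k>m/2+1$. Every component of $\mathrm{Imm}^k(M,\mathbb R^d)$ is metrically incomplete. Moreover, every point of $\mathrm{Imm}^k(M,\mathbb R^d)$ is the start of a geodesic with finite maximal existence time.*

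For example, Theorem 2 applies to the round sphere in $\mathbb R^3$ for every $k\ge3$.

**Theorem 3.** *Let $k\ge2$ and $d\ge4$. There is a horizontal geodesic of free immersions in $\mathrm{Imm}(S^2,\mathbb R^d)$, with $C^\infty$ initial position and velocity, whose maximal existence time is finite. Its projection to the shape space $\mathrm{Imm}_{\rm free}/\mathrm{Diff}(S^2)$ cannot be extended either. For every $m>2$, the space $\mathrm{Imm}(S^2\times\mathbb T^{m-2},\mathbb R^4\times\mathbb T^{m-2})$ with flat target is also geodesically incomplete.*

So the conjecture is false for the metrics (1), at every order. Two questions are not settled here. First, in $\mathbb R^3$, and in codimension one generally, our incomplete geodesics have initial velocity that we only know to be $H^k$. Second, we do not treat metrics containing the full derivative $\nabla^kh$, such as those of [5].

### The idea

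Cervera, Mascaró and Michor [8] showed that an immersion with nontrivial isotropy factors through a covering. They describe the nearby shapes by the action of the deck group on normal fields: invariant fields preserve the covering, and the others separate its sheets.

A similar picture holds for *branched* covers, which lie just outside the space of immersions. For $z\mapsto(0,z^2)\in\mathbb C^2$, the normal field $(z,0)$ is odd under the deck transformation. It produces the immersions $(sz,z^2)$, and it is harmonic for each of them. Hence (1) does not detect that the curvature becomes infinite as $s\to0$. In codimension one, Enneper's surfaces separate the sheets of $z\mapsto\bar z^3$ in the same way.

### Results used

Besides standard elliptic theory, we use the following.

**(F1)** [3, Lemma 3.1]. Let $l>m/2+1$ and $s,s-2p\in[1-l,l]$. Then $(1+\Delta_f)^p:H^s\to H^{s-2p}$ is an isomorphism depending smoothly on $f\in\mathrm{Imm}^l$.

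The polynomial $P$ is a linear combination of powers of $1+x$, and it is comparable to $(1+x)^k$ on $[0,\infty)$. So for $k>m/2+1$, (F1) shows that $G$ is a smooth strong metric on $\mathrm{Imm}^k$. For such metrics the distance induces the manifold topology, and unit-speed minimizing paths are geodesics [10].

**(F2)** [3, §4]. For smooth data, the geodesic equation has a unique smooth local solution, also for manifold targets. The hypotheses are verified there for powers of $1+\Delta$. They pass to the positive elliptic linear combination $P(\Delta)$.

**(F3)** An immersion is *free* if its stabilizer in $\mathrm{Diff}(M)$ is trivial. This holds if some image point has only one preimage. Free immersions form a principal bundle over their shape space [8, 1.4–1.5]. A vector $h$ is *horizontal* if $P(\Delta_f)h$ is normal. Initially horizontal geodesics stay horizontal and project to geodesics. Smooth paths in shape space have unique horizontal lifts with a given initial point [2].

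**(F4)** (Smale–Hirsch [11, 9].) Let $B\subset M$ be an embedded closed ball and let $d>m$. Any two immersions $B\to\mathbb R^d$ are regularly homotopic. For an immersion $f$ of $M$, every regular homotopy of $f|_B$ extends to one of $f$.

## 2. Proof of Theorem 1

Enneper's surfaces are
$$X_s(z)=\operatorname{Re}\big(s^2z-z^3/3,\ i(s^2z+z^3/3),\ sz^2\big),\qquad z\in\mathbb C.$$
The induced metric is $(s^2+|z|^2)^2|dz|^2$, so $\partial_sX_s$ is harmonic for it. Also $X_{\tau s}(\tau z)=\tau^3X_s(z)$. For $y\in\mathbb R^{m-2}$ put
$$E_s(z,y)=(X_s(z),y,0)\in\mathbb R^d,\qquad \eta=\frac1{6k},\qquad Q_\tau=\{|z|\le\tau^\eta,\ |y|\le\tau^\eta\}.$$

**Lemma 4.** *For all small $\tau>0$ there is a smooth path $(f_t)_{0\le t\le1}$ of immersions of $\mathbb R^m$ with the following properties:*

- *$f_0=E_\tau$, and $f_t=E_\tau$ outside a fixed compact subset of the interior of $Q_\tau$;*
- *$f_1=E_{\tau/2}$ on $Q_{\tau/2}$;*
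- *$G_{f_t}(\dot f_t,\dot f_t)\le C\tau$, with $C$ independent of $\tau$ and $t$.*

*Proof.* Let $L=36k^2$. Choose an irrational $\gamma>3$ with
$$3-\eta-\gamma(1-\eta)\ge\eta. \tag{2}$$
This is possible because the left side equals $2\eta$ at $\gamma=3$.

Choose smooth cutoffs $\chi$ on $\mathbb C$ and $\beta$ on $\mathbb R^{m-2}$ with values in $[0,1]$. Both are compactly supported in the open unit ball and equal $1$ near the closed ball of radius $2^{-\eta}$. Put $s(t,Y)=1-t\beta(Y)/2$. For $m=2$ take $\beta=1$; the corrections $u_j$ with $j\ge1$ below are then zero.

*Step 1: correcting the cutoff in $y$.* Write $\langle\zeta\rangle^2=1+|\zeta|^2$. Let $S^a$ be the space of smooth functions of $(t,\zeta,Y)\in[0,1]\times\mathbb C\times\mathbb R^{m-2}$ satisfying
$$|\partial_{t,Y}^\mu\partial_\zeta^\nu u|\le C_{\mu\nu}\langle\zeta\rangle^{a-|\nu|}\quad\text{for all }\mu,\nu.$$
Put $u_0=(X_s-X_1,0)\in S^2$. We will find $u_j\in S^{2+\gamma j}$, independent of $\delta$, such that
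$$F(t,\zeta,y)=E_1(\zeta,y)+\sum_{j=0}^L\delta^ju_j(t,\zeta,\delta y)$$
satisfies $\Delta_F\dot F=0$ modulo $\delta^{L+1}$. Expansions in $\delta$ are taken at fixed $(t,\zeta,Y)$, where $Y=\delta y$.

Use the frame $e_a=\langle\zeta\rangle^{-2}\partial_{\zeta_a}$ for $a=1,2$, and $e_a=\partial_{y_{a-2}}=\delta\partial_{Y_{a-2}}$ for $a>2$. It is orthonormal for $E_1$, and its divergences $c_a$ lie in $S^{-3}$. With $g_{ab}=\langle e_aF,e_bF\rangle$,
$$\Delta_Fv=-(\det g)^{-1/2}\sum_{a,b}(e_a+c_a)\big((\det g)^{1/2}g^{ab}e_bv\big). \tag{3}$$

Say that a formal series $\sum\delta^jv_j$ has *weight* $a$ if $v_j\in S^{a+\gamma j}$ for all $j$. Weights add under products. Each $e_a$ lowers the weight by $3$, since $\gamma\ge3$. The matrix $g$ has weight $0$, and its constant term is
$$\operatorname{diag}(\varphi^2,\varphi^2,1,\dots,1),\qquad \varphi=\frac{s^2+|\zeta|^2}{1+|\zeta|^2}\in[1/4,1].$$
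So $g^{-1}$ and $(\det g)^{\pm1/2}$ have weight $0$. As $\dot F$ has weight $2$, $\Delta_F\dot F$ has weight $-4$. Its constant term vanishes because $\dot u_0$ is harmonic in $\zeta$.

Suppose $u_0,\dots,u_{j-1}$ have been chosen, and let $\Delta_0=\partial_{\zeta_1}^2+\partial_{\zeta_2}^2$. Each $Y$-derivative carries a factor $\delta$. So the vanishing of the coefficient of $\delta^j$, multiplied by $(s^2+|\zeta|^2)^2$, is an equation
$$\Delta_0\dot u_j=Bu_j+R_j. \tag{4}$$
Here $R_j\in S^{\gamma j}$ is determined by the earlier terms. The operator $B$ comes from linearizing the coefficients of (3), and has the form $\sum_{1\le|\nu|\le2}b_\nu\partial_\zeta^\nu$ with $b_\nu\in S^{|\nu|-2}$.

Let $a=2+\gamma j$, which is not an integer. Let $C^{n,1/2}_a(\mathbb C)$ be the weighted Hölder space with growth $\langle\zeta\rangle^a$. The operator $\Delta_0$ has a right inverse $\mathcal N$ that is bounded $C^{n,1/2}_{a-2}\to C^{n+2,1/2}_a$ for every $n\ge0$. To obtain it, take the kernel $(2\pi)^{-1}\log|\zeta-\zeta'|$ and, for $|\zeta'|>1$, subtract its Taylor polynomial in $\zeta$ of degree $\lfloor a\rfloor$. Splitting the integral at $|\zeta'|=2\langle\zeta\rangle$ gives the growth bound. Scaled Schauder estimates give the derivative bounds.

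Now solve
$$\dot u_j=\mathcal N(Bu_j+R_j),\qquad u_j|_{t=0}=0.$$
This is a linear ODE in each Banach space $C^{n+2,1/2}_a$, with coefficients smooth in $(t,Y)$. So $u_j\in S^a$, and (4) holds.

On an open set of $Y$ where $\beta$ is constant, $E_1+u_0$ already solves $\Delta_F\dot F=0$ exactly. By induction, $R_j=u_j=0$ there for all $j\ge1$.

*Step 2: the remainder.* Put $\theta=\delta\langle\zeta\rangle^\gamma$, and let $e^I$ denote an iterated frame derivative. After multiplication by $\langle\zeta\rangle^{3|I|-2}$, both $e^I(F-E_1)$ and $e^I\dot F$ are polynomials in $\theta$ with bounded coefficients. So there is $\theta_0>0$ such that, where $\theta\le\theta_0$, the matrix $g$ is uniformly positive and
$$|e^I(F-E_1)|+|e^I\dot F|\le C_I\langle\zeta\rangle^{2-3|I|}. \tag{5}$$
By (3), $\langle\zeta\rangle^{6j-2}\Delta_F^j\dot F$ is a function of $\theta\in[0,\theta_0]$ whose derivatives are bounded uniformly in $(t,\zeta,Y)$. For $j\ge1$ it vanishes to order $L+1$ at $\theta=0$. Hence
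$$|\Delta_F^j\dot F|\le C\theta^{L+1}\qquad(1\le j\le k). \tag{6}$$

*Step 3: cutting off in $\zeta$ and rescaling.* Take $R=\tau^{\eta-1}$ and $\delta=\tau^{3-\eta}$. By (2), $\theta\le C\tau^\eta$ for $|\zeta|\le R$. Set
$$\tilde F=E_1+\chi(\zeta/R)(F-E_1).$$
On the annulus $2^{-\eta}R\le|\zeta|\le R$, the bounds (5) also hold for $\tilde F$. In particular $e_a(\tilde F-E_1)=O(1/R)$ there. So $\tilde F$ is everywhere an immersion, with metric uniformly comparable to that of $E_1$. Moreover,
$$|\Delta_{\tilde F}^j\partial_t\tilde F|\le CR^{2-6j}\qquad(0\le j\le k).$$
On the annulus, and for $j=0$, this follows from (3) and (5). Inside the annulus, for $j\ge1$, it follows from (6), since $\tau^{\eta(L+1)}\le\tau^{6k}\le R^{2-6j}$.

Define $f_t(z,y)=\tau^3\tilde F(t,z/\tau,y/\tau^3)$. The cutoffs become $\chi(z/\tau^\eta)$ and $\beta(y/\tau^\eta)$, which gives the first two assertions. By scaling,
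$$|\Delta_{f_t}^j\dot f_t|\le C\tau^{3-6j}R^{2-6j}=C\tau^{1+\eta(2-6j)}.$$
The induced volume of $Q_\tau$ is bounded. Therefore $G(\dot f,\dot f)\le C\tau^{2+4\eta-6k\eta}\le C\tau$. ∎

*Proof of Theorem 1.* Fix a small $\tau_0$ and a coordinate ball in $M$ containing $Q_{\tau_0}$. By (F4), a smooth path joins the given immersion to one that equals $E_{\tau_0}$ on this ball. Apply Lemma 4 successively with $\tau_i=2^{-i}\tau_0$. These steps have total length at most $C\sum\tau_i^{1/2}<\infty$. After $i$ steps the immersion equals $E_{\tau_i}$ near the origin, and $|\partial_{z_1}E_{\tau_i}(0)|=\tau_i^2\to0$. ∎

## 3. Proof of Theorem 2

Every component of $\mathrm{Imm}^k$ contains a smooth immersion. Theorem 1 gives a Cauchy sequence in that component, and it has no limit because $H^k\subset C^1$. This proves metric incompleteness.

The Hopf–Rinow theorem is not available, so we construct the geodesic as a shortest path out of the space. The direct method is used for fixed endpoints in [5, 6]. Here we must work without bounds on metric balls.

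Put $l=k-\frac14$. Since $k$ and $m$ are integers, $l>m/2+1$.

**Lemma 5.** *Every $f_*\in\mathrm{Imm}^k$ is the centre of a closed $H^l$-ball $V\subset\mathrm{Imm}^l$ such that, for $f\in V\cap H^k$ and $h\in H^k$,*
$$\|h\|_{H^l}\le C\|h\|_f,\qquad \|h\|_{H^k}\le C(1+\|f\|_{H^k})\|h\|_f .$$

*Proof.* By the spectral theorem, $\|h\|_f$ is comparable to $\|(1+\Delta_f)^{k/2}h\|_{L^2(\mathrm{vol}_f)}$. So (F1), applied on $\mathrm{Imm}^l$, gives for small $V$
$$\|h\|_{H^l}+\|\Delta_fh\|_{H^{k-2}}\le C\|h\|_f. \tag{7}$$

Fix a smooth background metric and write $\mathrm{vol}_f=\rho_f\mathrm{vol}_0$ and $A_f=\rho_fg_f^{-1}$, where $g_f$ is the induced metric. Then $\operatorname{div}(A_f\,dh)=-\rho_f\Delta_fh$. On $V$, the function $\rho_f$ is bounded in $H^{l-1}$, hence as a multiplier on $H^{k-2}$. Moser's composition estimate [12, Ch. 13] gives $\|A_f\|_{H^{k-1}}\le C(1+\|f\|_{H^k})$.

For a smooth positive tensor $A_0$, differentiating $k-1$ times and integrating by parts gives
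$$\|h\|_{H^k}\le C_1\|\operatorname{div}(A_0\,dh)\|_{H^{k-2}}+C(A_0)\|h\|_{H^{k-1}}.$$
Here $C_1$ depends on $A_0$ only through its ellipticity constant. Moser's product estimate gives
$$\|(A_f-A_0)dh\|_{H^{k-1}}\le C_2\big(\|A_f-A_0\|_{L^\infty}\|h\|_{H^k}+\|A_f-A_0\|_{H^{k-1}}\|dh\|_{L^\infty}\big).$$
Choose $A_0$ uniformly close to $A_{f_*}$ and shrink $V$, so that the term containing $\|h\|_{H^k}$ can be absorbed. By (7), all the other terms are at most $C(1+\|f\|_{H^k})\|h\|_f$. ∎

Call a path in $\mathrm{Imm}^k$ *admissible* if it is locally Lipschitz in $H^k$ and $\|\dot c\|_c\le1$ almost everywhere. By Lemma 5 and Gronwall's inequality, each $f_*$ has an $\varepsilon>0$ with the following property.

> **(∗)** An admissible path starting at $f$, with $\|f-f_*\|_{H^l}<\varepsilon$, stays in $V$ up to time $2\varepsilon$. During this time its $H^k$-Lipschitz constant is bounded in terms of $f_*$ and $\|f\|_{H^k}$. In particular, if its interval of definition has length at most $2\varepsilon$, it has a limit in $\mathrm{Imm}^k$.

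**Lemma 6.** *Let $c_n$ be admissible paths on a compact interval, uniformly Lipschitz in $H^k$. If they converge uniformly in $H^l$ to a path $c$ in $\mathrm{Imm}^k$, then $c$ is admissible.*

*Proof.* The path $c$ is Lipschitz in $H^k$, and $\dot c_n\rightharpoonup\dot c$ weakly in space-time $L^2$. Define $G^{(j)}$ by replacing $P(x)$ in (1) with $P(x)(1+x/j)^{-k}$. By the spectral theorem, $G^{(j)}$ increases to $G$.

The new operator is a polynomial in the resolvent $(1+\Delta_f/j)^{-1}$. By Lax–Milgram, $G^{(j)}_f$ is therefore a bounded nonnegative form on $L^2$ that is norm-continuous in $f\in\mathrm{Imm}^l$. So for every subinterval $I$,
$$\int_IG^{(j)}_c(\dot c,\dot c)\,dt\le\liminf_n\int_IG^{(j)}_{c_n}(\dot c_n,\dot c_n)\,dt\le|I|.$$
Let $j\to\infty$. ∎

Fix $f_0\in\mathrm{Imm}^k$. An *escape path* is an admissible path $c:[0,T)\to\mathrm{Imm}^k$ with $T<\infty$ and $c(0)=f_0$ that has no limit in $\mathrm{Imm}^k$ as $t\to T$. One exists: join $f_0$ to a smooth immersion, follow the path of Theorem 1, and rescale time on each piece.

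Let $T_*$ be the infimum of the durations of escape paths. It is positive by (∗). Choose escape paths $c_n$ with durations $T_n\to T_*$. After passing to a subsequence, for each rational $t<T_*$ either $\|c_n(t)\|_{H^k}\to\infty$ or $c_n(t)$ converges weakly in $H^k$.

Call $t<T_*$ *good* if the $c_n$ are uniformly $H^k$-Lipschitz on $[0,t]$ and converge there, uniformly in $H^l$, to a path in $\mathrm{Imm}^k$. The embedding $H^k\subset H^l$ is compact. So for our subsequence, a uniform Lipschitz bound already implies uniform convergence in $H^l$.

Let $T$ be the supremum of the good times; it is positive by (∗). By Lemma 6, the limit $c:[0,T)\to\mathrm{Imm}^k$ is admissible.

Suppose $c(t)\to f_*\in\mathrm{Imm}^k$ as $t\to T$. Take $\varepsilon$ from (∗) and a good $t>T-\varepsilon$ with $\|c(t)-f_*\|_{H^l}<\varepsilon$. The points $c_n(t)$ are bounded in $H^k$, and (∗) applies to them for large $n$. It gives $T_*\ge t+2\varepsilon>T$, and it shows that times slightly beyond $T$ are good. This contradicts the definition of $T$.

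So $c$ is an escape path, and $T=T_*$. If $\operatorname{dist}(c(a),c(b))<b-a$ for some $a<b$, a shortcut would give an escape path of smaller duration. Hence $c$ is a unit-speed minimizing geodesic, and it cannot be extended to time $T_*$. ∎

## 4. Proof of Theorem 3

We construct a geodesic that resembles $z\mapsto((\varepsilon-t)z,z^2)$ near a pole. Notation in this section is independent of that in Sections 2 and 3.

### 4.1 Symmetric spheres

Write $z=e^{x+i\theta}\in\mathbb C\cup\{\infty\}=S^2$ and $r=e^x$. Call a smooth map $S^2\to\mathbb C^2\subset\mathbb R^d$ *symmetric* if it has the form
$$\big(u^{(1)}(x)e^{i\theta},\,u^{(2)}(x)e^{2i\theta}\big),$$
with $u^{(1)}$ real and even, and $u^{(2)}$ real and odd.

These maps are the fixed points of a group of isometries of $G$. The group is generated by rotations of $z$, by $z\mapsto\bar z$ and by $z\mapsto1/\bar z$, each combined with an orthogonal map of the target, and by the reflection of $\mathbb R^d$ in $\mathbb C^2$. By (F2), a geodesic with symmetric data stays symmetric.

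We identify a symmetric map with its profile $u:(-\infty,0]\to\mathbb R^2$. Smoothness at the pole says that $u^{(\nu)}$ is $r^\nu$ times a smooth function of $r^2$. A prime denotes $\partial_x$. For a symmetric immersion $f$, put
$$N=\operatorname{diag}(1,2),\quad \lambda=|Nf|,\quad w=|f'|/\lambda,\quad \sigma=\int_0^xw,\quad D=w^{-1}\partial_x=\partial_\sigma .$$
The induced metric is $\lambda^2(d\sigma^2+d\theta^2)$. Hence
$$|Df|=\lambda,\qquad \Delta=-\lambda^{-2}(D+N)(D-N).$$
Since $f$ is immersed at the pole,
$$\alpha:=\lim_{x\to-\infty}r^{-1}f^{(1)}\ne0,\qquad w=1+O(r^2).$$

For bounded $v$, the unique bounded solution of $(D+N)u=v$ is
$$\mathcal Iv(\sigma)=\int_{-\infty}^\sigma e^{-N(\sigma-s)}v(s)\,ds.$$
If $|v|$ is bounded by a nondecreasing function, then $|\mathcal Iv|$ is bounded by the same function.

For a symmetric velocity $h$, define
$$h_j=\Delta^jh,\qquad p=w\lambda^2P(\Delta)h,\qquad Z=\mathcal I(p/w).$$
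Then
$$p=Z'+wNZ,\qquad (D-N)h_j=-\mathcal I(\lambda^2h_{j+1}). \tag{8}$$

We now derive the geodesic equation. Up to the factor $4\pi$, which we drop, the $L^2$ product and the Dirichlet form are
$$\mathcal M(u,v)=\int\langle u,v\rangle\lambda^2w\,dx,\qquad \mathcal D(u,v)=\int\big(w^{-1}\langle u',v'\rangle+w\langle Nu,Nv\rangle\big)dx.$$
Vary $f$ by $\phi\in C_c^\infty((-\infty,0),\mathbb R^2)$. Then
$$\delta w=w\lambda^{-2}\big(\langle Df,D\phi\rangle-\langle Nf,N\phi\rangle\big),\qquad \delta(\lambda^2w)=w\big(\langle Df,D\phi\rangle+\langle Nf,N\phi\rangle\big). \tag{9}$$
Set $a_j=0$ for $j>k$. Differentiating $\mathcal M(\Delta u,v)=\mathcal D(u,v)$ and applying the product rule gives
$$\delta G(h,h)=\sum_{i,j\ge0}a_{i+j+1}\,\delta\mathcal D(h_i,h_j)+a_0\,\delta\mathcal M(h,h)-\sum_{i,j\ge1}a_{i+j}\,\delta\mathcal M(h_i,h_j).$$
Thus $\frac12\delta G=\int(-S\,\delta w+U\,\delta(\lambda^2w))\,dx$, where
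$$S=\tfrac12\sum_{i,j\ge0}a_{i+j+1}\langle(D-N)h_i,(D+N)h_j\rangle,\qquad U=\tfrac12\Big(a_0|h|^2-\sum_{i,j\ge1}a_{i+j}\langle h_i,h_j\rangle\Big).$$
The mixed terms in $S$ cancel by symmetry in $i,j$.

Along a geodesic, with $h=\dot f$, we have $\int\langle\dot p,\phi\rangle\,dx=\frac12\delta G$. By (9),
$$\dot p=(qDf)'+w(q+2U)N^2f,\qquad q:=S/\lambda^2-U. \tag{10}$$
Time derivatives are always taken at fixed $x$.

### 4.2 The branched sphere and the initial data

Choose a smooth regular plane arc with these properties:

- it leaves the origin along a segment of the positive second axis;
- it stays in the open upper half-plane until it crosses the first axis at a nonzero point;
- it is symmetric under reflection in the first axis.

Parametrize its interior by $f_*:\mathbb R\to\mathbb R^2$ with $|f_*'|=|Nf_*|$ and with the crossing at $x=0$. After scaling, $f_*=(0,r^2)$ for $x\le x_0$, for some $x_0<0$. So $f_*$ is the branched double cover $(0,z^2)$ near the pole. Starred quantities refer to $f_*$; in particular $w_*=1$ and $\sigma_*=x$.

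Choose $\mu\in\mathbb C$ with $P(\mu^2)=0$. Then $\mu\neq0$. On $x\le x_0$, the operator $\Delta_*$ acts on first components as $(4r^4)^{-1}(1-\partial_x^2)$. Direct differentiation shows that
$$v=\frac{\sin(\mu r^2)}{\mu r}=r+O(r^5)\qquad\text{satisfies}\qquad\Delta_*v=\mu^2v .$$
Let $\chi(x)$ be smooth, equal to $1$ for $x\le x_1$, and supported in $x<x_0$. Put $h_*=(-\chi\operatorname{Re}v,0)$.

Its momentum $p_*$ is supported in $[x_1,x_0]$ and is parallel to $(1,0)$. So $p_*=\psi Jf_*'$, where $J$ is rotation by a right angle and $\psi$ is smooth and supported in $[x_1,x_0]$.

For small $\varepsilon>0$, take the initial data
$$f(0)=f_*+\varepsilon\chi\cdot(r,0),\qquad p(0)=\psi Jf(0)'. \tag{11}$$
The map $f(0)$ is a smooth symmetric immersion, equal to $(\varepsilon z,z^2)$ near the pole. The velocity $h(0)=P(\Delta)^{-1}\big(p(0)/(w\lambda^2)\big)$ is smooth, symmetric and horizontal. At $t=0$:

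- for $x\le x_1$, we have $w=1$, $(D-N)f=0$ and $Z=Z_*=0$;
- on $[x_1,0]$, both $w-1$ and $Z-Z_*$ are $O(\varepsilon)$.

### 4.3 An estimate uniform up to the branched limit

Let $\mathcal B_a$ be the space of continuous functions of $\sigma\le0$ with $\|u\|_a=\sup e^{-a\sigma}|u|<\infty$.

**Lemma 7.** *There are $\kappa_0,C>0$ with the following property. Let $f$ be a symmetric immersion and $h$ a symmetric map, and regard all quantities as functions of $\sigma$. If*
$$\|\lambda^2-\lambda_*^2\|_1+\|Z-Z_*\|_{3/2}\le\kappa_0,$$
*then $\|h_j\|_1\le C$ for $0\le j<k$, and $\|h-h_*\|_1\le\frac12$.*

*Proof.* Symmetric maps satisfy $Du^{(1)}(0)=0$ and $u^{(2)}(0)=0$. With these boundary conditions, the Green kernel of $N^2-D^2$ on component $\nu$ is
$$\frac1{2\nu}\big(e^{-\nu|\sigma-s|}-(-1)^\nu e^{\nu(\sigma+s)}\big).$$
Its absolute value is at most $e^{\sigma-s}$. So $K_\rho u=(N^2-D^2)^{-1}(\rho u)$ defines an operator on $\mathcal B_1$ of norm at most $\|\rho\|_1$.

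If $\rho$ has compact support, $K_\rho$ is compact by Arzelà–Ascoli, because $K_\rho u$ has the form $e^{N\sigma}c$ to the left of the support. Since $\lambda_*^2=O(e^{4\sigma})$, approximation shows that $K_*=K_{\lambda_*^2}$ is compact. It is also symmetric and nonnegative in $L^2(\lambda_*^2d\sigma)$.

Put $\tilde P(K)=\sum_j a_jK^{k-j}$. Then $\tilde P(K_*)\ge a_k$ in that inner product, so it is injective on $\mathcal B_1$. By the Fredholm alternative it is invertible. So for $K=K_{\lambda^2}$, the inverse $\tilde P(K)^{-1}$ exists and depends continuously on $\lambda^2\in\mathcal B_1$ near $\lambda_*^2$.

Let $y=KP(\Delta)h$. Then $(D-N)y=-Z$, and the boundary conditions give
$$y(\sigma)=e^{\sigma}\big(Z^{(1)}(0),0\big)+\int_\sigma^0e^{N(\sigma-s)}Z(s)\,ds.$$
This is a bounded linear map of $Z\in\mathcal B_{3/2}$ into $\mathcal B_1$. Since $Kh_{j+1}=h_j$, we have $y=\tilde P(K)h_{k-1}$. Therefore
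$$h_j=K^{k-1-j}\tilde P(K)^{-1}y\qquad(0\le j<k).$$
The same formulas hold for the starred data, because each $\Delta_*^jh_*$ is $O(r)$ and vanishes near $0$. The lemma follows by continuity. ∎

### 4.4 The geodesic ends by time $4\varepsilon$

Let $[0,T)$ be the maximal interval of the smooth geodesic with data (11). Consider an initial time interval on which, for all $x\le0$,
$$|w-1|\le\kappa r^{1/2},\qquad |f-f_*|\le\kappa r,\qquad |Z-Z_*|\le\kappa r^{3/2}. \tag{12}$$
Here functions are compared at equal $x$.

Under (12) we have $|\sigma-x|\le2\kappa$. Also $(\lambda_*^2)'=O(r^4)$, and $Z_*$ is smooth and vanishes near $-\infty$. So the quantity in the hypothesis of Lemma 7 is $O(\kappa)$. Fix $\kappa$ so small that the lemma applies and $e^{2\kappa}\le2$.

From now on, constants are independent of $\varepsilon$, $t$ and $x$. We show that (12) improves to the same bounds with $C\sqrt\varepsilon$ in place of $\kappa$.

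**Step 1: the velocity.** Lemma 7, (8) and $\lambda\le Cr$ give
$$\begin{gathered}|h_j|+|Dh_j|\le Cr\quad(j\le k-1),\qquad |(D-N)h_j|\le Cr^3\quad(j\le k-2),\\ |a_k(D-N)h_{k-1}+Z|\le Cr^3.\end{gathered}\tag{13}$$
The last bound holds because $a_k(D-N)h_{k-1}+Z=\mathcal I(\lambda^2\sum_{j<k}a_jh_j)$.

Since $k\ge2$, we have $(D-2)h^{(2)}=O(r^3)$. Integrating from $\sigma=0$ gives $|h^{(2)}|\le Cr^2$.

Next, $h_*^{(1)}\sim-e^\sigma$ at $-\infty$ and $\|h-h_*\|_1\le\frac12$. Hence
$$\dot\alpha=\lim_{x\to-\infty}r^{-1}h^{(1)}\le-\tfrac14 .$$
As $\alpha(0)=\varepsilon$ and $\alpha$ cannot vanish,
$$0<\alpha\le\varepsilon,\qquad t\le4\varepsilon,\qquad \int_0^t\alpha^{-1/2}\,dt\le8\sqrt\varepsilon. \tag{14}$$
Integrating the velocity bounds gives
$$|f-f_*|+|f'-f_*'|\le C\varepsilon r,\qquad |f^{(2)}-f_*^{(2)}|\le C\varepsilon r^2. \tag{15}$$
This improves the second bound in (12). For small $\varepsilon$ it also gives $\lambda\ge cr^2$ with $c>0$.

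**Step 2: the surface stays almost holomorphic.** Put $W=(D-N)f$ and $\omega=\dot w/w$. By (9),
$$\omega=\lambda^{-2}\big(\langle W,Dh\rangle+\langle Nf,(D-N)h\rangle\big),\qquad \dot W=(D-N)h-\omega Df .$$
Since $|Df|=|Nf|$, we have $\langle W,Df\rangle=\frac12|W|^2$. So the terms containing $\omega$ cancel in
$$\partial_t(w|W|^2)=2w\langle W,(D-N)h\rangle .$$
With (13) and the initial data, this gives $|W|\le Cr^3$.

Integrating $(D-1)f^{(1)}=O(r^3)$ from $-\infty$ gives $f^{(1)}=\tilde\alpha e^\sigma+O(r^3)$, with $\alpha/2\le\tilde\alpha\le2\alpha$. Combine this with $|f^{(2)}|\le Cr^2$ and $\lambda\ge cr^2$. Writing $b=\alpha+r\le2$, we obtain
$$C^{-1}rb\le\lambda\le Crb,\qquad |\omega|\le C\frac{r^2}{b^2}\le Cr^{1/2}\alpha^{-1/2}. \tag{16}$$
By (14), $|w-1|\le C\sqrt\varepsilon\,r^{1/2}$. This improves the first bound in (12).

**Step 3: the momentum.** By (13), $U=O(r^2)$, and every term of $S$ with $i\le k-2$ is $O(r^4)$. The only other term has $(i,j)=(k-1,0)$, and it equals
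$$\tfrac12\big\langle-Z+O(r^3),\,2Dh+O(r^3)\big\rangle.$$
Since $|Z|\le Cr^{3/2}$, it follows that
$$q\lambda^2+\langle Z,Dh\rangle=O(r^4),\qquad |q|\le Cr^{1/2}b^{-2}. \tag{17}$$

Put $R=\dot Z-qDf$. Differentiating $p=Z'+wNZ$ in time and using (10) gives
$$(D+N)R=-qNW+2UN^2f-\omega NZ .$$
At each fixed time, $R$ is bounded as $x\to-\infty$, by (17) and the smoothness of the geodesic. The right side is at most $C(r^{7/2}b^{-2}+r^3)$, which is increasing in $r$. Hence
$$|R|\le C(r^{7/2}b^{-2}+r^3). \tag{18}$$

On $[x_1,0]$, (17) and (18) give $|\dot Z|\le C$. So $|Z-Z_*|\le C\varepsilon$ there.

Now let $x\le x_1$, where $Z_*=0$ and initially $Z=0$. For the tangential component, the cancellation in (17) gives
$$\big|\partial_t\langle Z,f'\rangle\big|=w\,\big|q\lambda^2+\langle Z,Dh\rangle+\langle R,Df\rangle\big|\le C(r^4+r^{9/2}b^{-1})\le Cr^4\alpha^{-1/2}.$$
Put $e=f'/|f'|$. By (14) and (16),
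$$|\langle Z,e\rangle|\le C\sqrt\varepsilon\,r^3/b\le C\sqrt\varepsilon\,r^2 .$$

For the normal component, note that $\langle Df,Je\rangle=0$ and that $J\dot e$ is parallel to $e$. Also $|\dot e|\le|Dh|/\lambda\le C/b$. Therefore
$$\big|\partial_t\langle Z,Je\rangle\big|\le|R|+|\langle Z,e\rangle|\,|\dot e|\le Cr^3b^{-2}\le Cr^{3/2}\alpha^{-1/2}.$$
By (14), $|Z|\le C\sqrt\varepsilon\,r^{3/2}$ for $x\le x_1$. This improves the third bound in (12).

**Step 4: closing the argument.** The three weighted suprema in (12) are $O(\varepsilon)$ at $t=0$. They are continuous on $[0,T)$, because $\dot w=O(r^2)$, $\dot f=O(r)$ and $\dot Z=O(r^3)$ on compact time intervals. Choose $\varepsilon$ so small that $C\sqrt\varepsilon<\kappa/2$. Then (12) holds on all of $[0,T)$, and (14) gives
$$T\le4\varepsilon .$$

### 4.5 Shape space and higher dimensions

We have $f_*^{(2)}>0$ for $x<0$, and $f_*^{(2)}$ has a simple zero at $0$. By (15) and oddness, the same holds for $f^{(2)}$ when $\varepsilon$ is small. The poles map to the origin, and the equator does not. So the image of a point on the equator has only one preimage, and each $f(t)$ is free.

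By (F3), the geodesic is horizontal and projects to a geodesic in shape space. If the projection extended smoothly to $[0,T]$, its horizontal lift would extend $f$ smoothly to $[0,T]$. Then (F2) would continue $f$ beyond $T$, contradicting maximality.

Finally, on $S^2\times\mathbb T^{m-2}$ take the data $f(0)\times\mathrm{id}$ and $(h(0),0)$. They are fixed by simultaneous translations of the two torus factors and by the simultaneous reflection $y\mapsto-y$. By uniqueness and continuity, the geodesic keeps the form $f(t)\times\mathrm{id}$. On such maps, $G$ is a constant multiple of the metric for surfaces. So $f(t)$ is the geodesic constructed above, and it ends by time $4\varepsilon$. ∎

## References

1. M. Bauer, M. Bruveris, P. W. Michor, *Overview of the geometries of shape spaces and diffeomorphism groups*, J. Math. Imaging Vision 50 (2014), 60–97.
2. M. Bauer, P. Harms, P. W. Michor, *Sobolev metrics on shape space of surfaces*, J. Geom. Mech. 3 (2011), 389–438.
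3. M. Bauer, P. Harms, P. W. Michor, *Fractional Sobolev metrics on spaces of immersions*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1909.08657.
4. M. Bauer, P. Heslin, C. Maor, *Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of immersed curves*, J. Geom. Anal. 34 (2024), no. 214.
5. M. Bauer, C. Maor, B. Wirth, *Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces*, arXiv:2512.01566.
6. M. Bruveris, *Completeness properties of Sobolev metrics on the space of curves*, J. Geom. Mech. 7 (2015); arXiv:1407.0601.
7. M. Bruveris, P. W. Michor, D. Mumford, *Geodesic completeness for Sobolev metrics on the space of immersed plane curves*, Forum Math. Sigma 2 (2014), e19.
8. V. Cervera, F. Mascaró, P. W. Michor, *The action of the diffeomorphism group on the space of immersions*, Differential Geom. Appl. 1 (1991), 391–401.
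9. M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959), 242–276.
10. S. Lang, *Fundamentals of Differential Geometry*, Springer, 1999.
11. S. Smale, *The classification of immersions of spheres in Euclidean spaces*, Ann. of Math. 69 (1959), 327–344.
12. M. E. Taylor, *Partial Differential Equations III*, Springer, 1996.
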